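# Upper bounds of Artin–Mazur heights and of Witt vector cohomologies of quasi-$F$-split schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a proper scheme of finite Yobuko height $h$ over a perfect field of characteristic $p>0$. By a theorem of Nakkajima, $H^q(X,W\mathcal O_X)$ is finitely generated. We show that it is generated by $h\cdot\dim H^q(X,\mathcal O_X)$ elements and that its slopes are at most $1-1/h$. Both bounds are optimal. If $X$ is a smooth projective variety of dimension $d$, we prove that the rank of $H^q(X,W\mathcal O_X)$ is at most $h\binom dq$, with no assumption on $p$. This gives a corrected form of an inequality asked for by Nakkajima.

## 1. Introduction

Throughout, $\kappa$ denotes a perfect field of characteristic $p>0$ and $W$ its ring of Witt vectors. For a proper scheme $X$ over $\kappa$, Serre's cohomology $H^q(X,W\mathcal O_X)$ is a $W$-module with operators $F$ and $V$ ([S]). It need not be finitely generated. When the Artin–Mazur functor $\Phi^q_{X/\kappa}$ is pro-representable, its reduced part is a formal Lie group with Cartier module $H^q(X,W\mathcal O_X)$ ([AM, II (4.3)]). We write $h^q(X/\kappa)$ and $\dim\Phi^q_{X/\kappa}$ for the height and the dimension of this group.

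The *Yobuko height* $h_F(X)$ ([Y1]) is the least $n\ge1$ for which there is a $W_n\mathcal O_X$-linear map
$$\rho\colon F_*W_n\mathcal O_X\longrightarrow\mathcal O_X$$
such that $\rho\circ F$ is the projection $W_n\mathcal O_X\to\mathcal O_X$. If such an $n$ exists, $X$ is called *quasi-$F$-split*. The case $n=1$ is that of $F$-split schemes. Our starting point is the following.

**Theorem 1.1 ([N, (1.2), (1.5)], [Y2, Theorem 2.7]).** *Let $X/\kappa$ be proper and quasi-$F$-split.*

(1) *$H^q(X,W\mathcal O_X)$ is a finitely generated $W$-module for every $q$.*

(2) *Suppose that $X$ underlies a log smooth scheme of Cartier type, that $H^q(X,\mathcal O_X)\simeq\kappa$, that $H^{q+1}(X,\mathcal O_X)=0$, that the Bockstein operators on $H^{q-1}(X,\mathcal O_X)$ vanish, and that $\Phi^q_{X/\kappa}$ is pro-representable. Then $h^q(X/\kappa)\le h_F(X)$.*

Part (1) is due to Joshi and Rajan for smooth $F$-split varieties ([JR]) and to Nakkajima for log smooth schemes. Yobuko recorded it for all proper schemes. Part (2) has recently been used, with the same cohomological assumptions, in [Z].

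In [N, (4.13)] Nakkajima asks whether the rank of $H^q(X,W\mathcal O_X)$ is always at most $h_F(X)$. Taken literally this fails: an ordinary abelian variety of dimension $d$ has Yobuko height $1$, and the rank is $\binom dq$. We give two replacements. The first holds for all proper schemes.

**Theorem 1.2.** *Let $X/\kappa$ be proper with $h:=h_F(X)<\infty$. Set $M:=H^q(X,W\mathcal O_X)$, $b:=\dim_\kappa M/VM$ and $a:=\dim_\kappa M/(FM+VM)$. Then:*

(1) *$V^{h-1}M\subset FM$. In particular $V^hM\subset pM$.*

(2) *$M$ is generated over $W$ by $b+(h-1)a$ elements, and*
$$b+(h-1)a\le hb\le h\dim_\kappa H^q(X,\mathcal O_X).$$

(3) *The slopes of $F$ on $M\otimes\mathbb Q$ lie in $[0,1-1/h]$.*

This removes the assumptions of (1.1) (2), except the one needed to define the height.

**Corollary 1.3.** *If $X/\kappa$ is proper and quasi-$F$-split and $\Phi^q_{X/\kappa}$ is pro-representable, then*
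$$h^q(X/\kappa)\le h_F(X)\cdot\dim\Phi^q_{X/\kappa}.$$

The second replacement is our main result. It says that, for smooth projective varieties, the factor $\binom dq$ forced by abelian varieties is enough to repair Nakkajima's inequality.

**Theorem 1.4.** *Let $X/\kappa$ be smooth, projective and geometrically connected of dimension $d$, and assume that $X$ is quasi-$F$-split. Let $\lambda_1,\dots,\lambda_s$ be the slopes of $H^q(X,W\mathcal O_X)\otimes\mathbb Q$, counted with multiplicity. Then*
$$\sum_{i=1}^s(1-\lambda_i)\le\binom dq\tag{1.4.1}$$
*and*
$$\operatorname{rank}_WH^q(X,W\mathcal O_X)\le h_F(X)\binom dq.\tag{1.4.2}$$
*In particular, if $\Phi^q_{X/\kappa}$ is pro-representable, then $\dim\Phi^q_{X/\kappa}\le\binom dq$ and $h^q(X/\kappa)\le h_F(X)\binom dq$.*

In §6 we see that (1.2) (2) and (3) are optimal for every $h$, and that (1.4.1) is optimal for every $(d,q)$. The bound (1.4.2) is attained by ordinary abelian varieties, and by Calabi–Yau varieties for $q=d$. For every fixed $h$ and $d-q$ it is asymptotically attained as $d\to\infty$. It is not attained for every triple $(d,q,h)$. We determine the best bound for $q=1$ in (5.4), and leave the remaining cases open in (6.3).

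The closest earlier work on the geometric side is the following. Langer proved that the tangent sheaf of a non-uniruled variety with numerically trivial canonical class is strongly semistable if $p\ge(d-1)(d-2)$ ([L2]). Jovinelly, Lehmann and Riedl proved, for all $p$, that the tangent sheaf of a projective $F$-split variety has no quotient of negative degree ([JLR, Theorem 3.6]). Together with the standard comparison of slope numbers with Hodge numbers, their theorem gives the case $h_F(X)=1$ of (1.4). Thus the new case is $h_F(X)\ge2$.

The argument of [JLR] uses that purely inseparable covers of an $F$-split variety have effective relative canonical divisors. We do not have this property for quasi-$F$-split varieties. Instead we use zero-cycles to construct a non-uniruled subfield $L$ of the function field of $X$, and we show that $\rho$ descends to $L$. The semistability argument then bounds the regular differential forms on a model of $L$. Finally we recover the left side of (1.4.1) from the growth of the modules of closed de Rham–Witt forms, and these can be transferred from $X$ to the model.

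The article is arranged in the following way. In §2 we prove (1.2) and (1.3). In §3 we set up semistability over subfields of a function field. In §4 we estimate modules of closed de Rham–Witt forms. In §5 we construct $L$ and prove (1.4). In §6 we give examples.

**Notation.** The length of a $W$-module is denoted by $\ell$. It is unchanged by Frobenius twists. The rank of $M$ is the dimension of $M\otimes\mathbb Q$ over $W[1/p]$. A finitely generated field over an algebraically closed $\kappa$ is *uniruled* if it has a finite extension, possibly inseparable, of the form $L_0(t)$ with $\kappa\subset L_0$ and $t$ transcendental over $L_0$. An open subset is *big* if its complement has codimension at least $2$.

## 2. Finiteness of Witt vector cohomologies

The following lemma is a module-theoretic refinement of the dimension count in the proof of [N, (4.3)].

**Lemma 2.1.** *Let $M$ be a $W$-module with semilinear operators $F,V$ such that $FV=VF=p$. Assume that $\ell(M/VM)<\infty$ and $M=\varprojlim M/V^nM$. Let $h\ge1$, and assume that $Fx\in V^hM$ implies $x\in VM$. Then $V^{h-1}M\subset FM$.*

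*Proof.* Set $N:=M/V^hM$. By assumption, $F$ has the same kernel on $N$ and on $VN$. On a module of finite length, the kernel and the cokernel of $F$ have equal length. Hence $\ell(N/FN)=\ell(VN/FVN)$. The map $V\colon M/V^{h-1}M\to VN$ is surjective and commutes with $F$. Therefore
$$\ell\bigl(M/(FM+V^hM)\bigr)\le\ell\bigl(M/(FM+V^{h-1}M)\bigr),$$
which means that $V^{h-1}M\subset FM+V^hM$.

Given $x_0\in M$, choose inductively $y_i,x_{i+1}\in M$ with $V^{h-1}x_i=Fy_i+V^hx_{i+1}$. Then $V^{h-1}x_0=F\bigl(\sum_{i\ge0}V^iy_i\bigr)$. ∎

**Corollary 2.2.** *(1.2) and (1.3) are true.*

*Proof.* The modules $H^q(X,W_n\mathcal O_X)$ have finite length, and $M$ is their inverse limit. The exact sequence
$$0\to W\mathcal O_X\xrightarrow{V^n}W\mathcal O_X\to W_n\mathcal O_X\to0$$
gives injections $M/V^nM\hookrightarrow H^q(X,W_n\mathcal O_X)$. Hence $M=\varprojlim M/V^nM$ and $a\le b\le\dim_\kappa H^q(X,\mathcal O_X)$.

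If $Fx\in V^hM$, then $Fx$ vanishes in $H^q(X,W_h\mathcal O_X)$. Applying $\rho$, we see that $x$ vanishes in $H^q(X,\mathcal O_X)$, that is, $x\in VM$. So (2.1) gives (1.2) (1).

Since $V^hM\subset pM\subset VM$, the module $M$ is $p$-adically complete and separated. The module $M/FM$ is killed by $V^{h-1}$, and each graded piece of its $V$-adic filtration has length at most $a$. The exact sequence
$$M/FM\xrightarrow{V}M/pM\to M/VM\to0$$
now gives $\ell(M/pM)\le b+(h-1)a$. This proves (1.2) (2). It also proves (1.3), where $b=\dim\Phi^q_{X/\kappa}$ and $\ell(M/pM)=h^q(X/\kappa)$.

Let $\Lambda$ be the image of $M$ in a nonzero isoclinic quotient of $M\otimes\mathbb Q$ of slope $\lambda$ and dimension $m$. Then $V^{h-1}\Lambda\subset F\Lambda$, so
$$m\lambda=\ell(\Lambda/F\Lambda)\le\ell(\Lambda/V^{h-1}\Lambda)=m(h-1)(1-\lambda).$$
This is (1.2) (3). ∎

## 3. Semistability over subfields of a function field

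In §3, §4 and (5.1)–(5.2), the field $\kappa$ is algebraically closed and uncountable. The variety $X$ is smooth, projective and connected of dimension $d\ge1$, with function field $K$ and a very ample divisor $H$. We use that a variety over $\kappa$ is uniruled if every point of a dense open subset lies on a rational curve ([Ko, IV.1.3]).

Let $\kappa\subset L\subset K$ be a subfield of transcendence degree $r$. For a prime divisor $D$ of $X$, with valuation $v_D$, set $\mathcal O_{L,D}:=L\cap\mathcal O_{X,D}$.

**Lemma 3.1.** *There is a normal projective model $Z$ of $L$ such that every $\mathcal O_{L,D}$ is the local ring of $Z$ at a point of codimension at most $1$.*

*Proof.* Start with any normal projective model $Z_0$. The map $X\dashrightarrow Z_0$ is a flat morphism on a dense open subset. So only finitely many $v_D$ have a centre of codimension at least $2$ on $Z_0$.

For each of these, the residue field of $\mathcal O_{L,D}$ has transcendence degree at least $(d-1)-(d-r)=r-1$. Choose $r-1$ elements of $\mathcal O_{L,D}$ with algebraically independent residues. Take a normal projective model $Z$ dominating $Z_0$ on which all the chosen functions are morphisms to $\mathbb P^1$. Every centre on $Z$ then has codimension at most $1$. ∎

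We call such a $Z$ a *good model*. If $U\subset Z$ is smooth and big, then $X\dashrightarrow U$ is defined on a big open subset of $X$.

**Definition 3.2.** An *$L$-bundle* is a finite-dimensional $L$-vector space $E$ with an $\mathcal O_{L,D}$-lattice $E_D$ for every $D$, such that a basis of $E$ is a basis of $E_D$ for almost all $D$. A *morphism* is an $L$-linear map that sends lattices into lattices. Set $H^0(E):=\bigcap_DE_D$. For $0\ne s\in\det E$, write $s=c_De_D$ with $e_D$ a generator of $\det E_D$, and set
$$\deg E:=\sum_Dv_D(c_D)\,(D\cdot H^{d-1})\in\mathbb Z,\qquad\mu(E):=\deg E/\operatorname{rk}E.$$

The degree is independent of $s$ because principal divisors on $X$ have degree zero. Subspaces, quotients, duals, tensor operations and the Frobenius pull-back $F^*E$ carry induced lattices. The degree is additive, and $\deg F^*E=p\deg E$. A bijective morphism $E\to E'$ gives $\deg E\le\deg E'$.

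By choosing a basis, we obtain an injective morphism $E\to A^{\oplus m}$ with $A$ of rank one. Coordinate projections show that every nonzero subspace of $F^{e*}E$ has slope at most $p^e\deg A$. Hence Harder–Narasimhan (HN) filtrations exist by the usual argument, and every morphism $E\to E'$ is zero if $\mu_{\min}(E)>\mu_{\max}(E')$.

A bundle is *strongly semistable* if all its Frobenius pull-backs are semistable. We call it *strong* if the graded pieces of its HN filtration are strongly semistable.

By (3.1), the lattices $\Omega^q_{\mathcal O_{L,D}/\kappa}$ make $\Omega^q_L:=\Omega^q_{L/\kappa}$ an $L$-bundle. Let $T_L$ be the dual of $\Omega^1_L$. A *foliation* is a subspace of $T_L$ that is closed under brackets and $p$-th powers.

For a subspace $S\subset G=F^*E$, the canonical connection $\nabla$ on $G$ induces a morphism
$$\theta_S\colon T_L\longrightarrow\operatorname{Hom}(S,G/S).$$
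By Cartier descent, $\theta_S=0$ if and only if $S=F^*S'$ for a subspace $S'\subset E$.

**Lemma 3.3.** *If $\mu_{\max}(E)\le0$, then $\dim_\kappa H^0(E)\le\operatorname{rk}E$. In the case of equality, a basis of $H^0(E)$ is a basis of every $E_D$.*

*Proof.* Let $s_1,\dots,s_m\in H^0(E)$ be a basis of the $L$-span $S$ of $H^0(E)$. The element $s_1\wedge\dots\wedge s_m$ lies in every $\det S_D$, and $\deg S\le0$. Hence the $s_i$ form a basis of every $S_D$. The coordinates of any element of $H^0(E)$ therefore lie in $\bigcap_D\mathcal O_{X,D}=\kappa$. ∎

The next three statements are versions for $L$-bundles of results of Langer, of Ramanan–Ramanathan, and of Jovinelly–Lehmann–Riedl. We include the proofs because our degree need not come from a polarization of a model of $L$.

**Lemma 3.4 (cf. [L1, Theorem 2.7]).** *For every $L$-bundle $E$, the bundle $F^{e*}E$ is strong for $e\gg0$.*

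*Proof.* Let $P_e$ be $p^{-e}$ times the concave HN polygon of $F^{e*}E$. The sequence $(P_e)$ is increasing and bounded. Its limit $P$ is concave and is linear between consecutive integers.

Let $i$ be an interior vertex of $P$. There is an $\epsilon>0$ such that, for $e\gg0$, the bundle $G=F^{e*}E$ has an HN step $S$ of rank $i$ with
$$\mu_{\min}(S)-\mu_{\max}(G/S)\ge\epsilon p^e.$$
Fix an injective morphism $\Omega^1_L\to A^{\oplus r}$ with $A$ of rank one. Then $\theta_S$ can be viewed as a morphism $S\to((G/S)\otimes A)^{\oplus r}$. It vanishes once $\epsilon p^e>\deg A$. In that case $S$ descends, so $P_e(i)=P_{e-1}(i)$.

Thus, for $e\gg0$, the polygons $P_e$ and $P$ agree at all vertices of $P$, and $P_e=P$ by concavity. For such an $e$, the Frobenius pull-backs of the HN graded pieces of $F^{e*}E$ are semistable, since a destabilizing subspace would give a point above $P$. ∎

**Lemma 3.5 (cf. [RR]).** *If $E$ and $E'$ are strong, then $\mu_{\max}(E\otimes E')\le\mu_{\max}(E)+\mu_{\max}(E')$. Dually, $\mu_{\min}(E\otimes E')\ge\mu_{\min}(E)+\mu_{\min}(E')$.*

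*Proof.* We may assume that $E$ and $E'$ are strongly semistable. Let $S\subset E\otimes E'$ have rank $m>0$, and let $s\in R:=\bigwedge^m(E\otimes E')$ span $\det S$.

Apply the theory of optimal destabilizing subgroups ([Ke, Theorem 4.2], [RR, Proposition 1.12]) to the action of $SL(E)\times SL(E')$ on $R$, over the perfect closure of $L$. It provides:

* gradings $E=\bigoplus E_i$ and $E'=\bigoplus E'_i$ with $\sum i\dim E_i=\sum i\dim E_i'=0$, and an integer $w$ such that $s\in R_{\ge w}$;
* a homogeneous polynomial $\Theta$ of degree $N>0$ on $R_w$ that does not vanish at the component $s_w$, and that is semi-invariant under $\prod GL(E_i)\times\prod GL(E_i')$ with character
$$\prod_i(\det{}_{E_i})^{\alpha+ci}(\det{}_{E'_i})^{\alpha'+ci},\qquad\alpha,\alpha',c\in\mathbb Q,\quad c\ge0.$$

If $s$ is semistable, the gradings are trivial and $\Theta$ is an invariant. The action of scalars shows that $\alpha=Nm/\operatorname{rk}E$ and $\alpha'=Nm/\operatorname{rk}E'$. Semi-invariants commute with field extension, so we may take $\Theta$ with coefficients in $\kappa$ with respect to graded bases. After a Frobenius pull-back, the gradings are defined over $L$.

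Give $\operatorname{gr}^iE=E_{\ge i}/E_{>i}$ its subquotient lattices, and do the same for $E'$. Then $\Theta$ defines a nonzero linear map
$$(\det S)^{\otimes N}\longrightarrow\bigotimes_i(\det\operatorname{gr}^iE)^{\alpha+ci}\otimes(\det\operatorname{gr}^iE')^{\alpha'+ci}.$$
It is a morphism, as one sees by computing it in bases of $E_D$ and $E'_D$ adapted to the filtrations. Semistability gives
$$\sum_ii\deg\operatorname{gr}^iE=\sum_i\bigl(\deg E_{\ge i}-\mu(E)\operatorname{rk}E_{\ge i}\bigr)\le0,$$
and similarly for $E'$. Hence $N\deg S\le\alpha\deg E+\alpha'\deg E'$, that is, $\mu(S)\le\mu(E)+\mu(E')$. ∎

**Proposition 3.6 (cf. [JLR, §3]).** *Assume that $\deg(T_L/\mathcal F)\ge0$ for every foliation $\mathcal F$. Then $\mu_{\max}(\Omega^q_L)\le0$ for $0\le q\le r$.*

*Proof.* We first show that every $L$-bundle is strong. By (3.4), it suffices to show that $E$ is strong whenever $G=F^*E$ is.

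Let $S$ be a proper nonzero HN step of $G$. By (3.5), $\mu_{\max}(\operatorname{Hom}(S,G/S))<0$. Hence $T_L/\ker\theta_S$ is zero or has negative degree. On the other hand,
$$\ker\theta_S=\{\xi\in T_L\mid\nabla_\xi S\subset S\}$$
is a foliation, because the curvature and the $p$-curvature of $\nabla$ vanish. So $\theta_S=0$. Thus the HN filtration of $G$ descends to $E$. The descended graded pieces are strongly semistable with decreasing slopes, so $E$ is strong.

Now let $\mathcal F\subset T_L$ be the HN step that collects the slopes $\ge0$. The bracket induces a morphism $\mathcal F\otimes\mathcal F\to T_L/\mathcal F$, which is zero by (3.5). The $p$-th power then induces a morphism $F^*\mathcal F\to T_L/\mathcal F$, which is zero because $\mathcal F$ is strong. So $\mathcal F$ is a foliation. All slopes of $T_L/\mathcal F$ are negative, so the assumption forces $\mathcal F=T_L$.

Thus $\Omega^1_L$ has no subspace of positive degree. We conclude by (3.5) and the injective antisymmetrization morphism $\Omega^q_L\to(\Omega^1_L)^{\otimes q}$. ∎

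**Corollary 3.7.** *If $L$ is not uniruled and $\deg\Omega^1_L\le0$, then $\mu_{\max}(\Omega^q_L)\le0$ for $0\le q\le r$. Consequently*
$$\dim_\kappa H^0(U,\Omega^q_U)\le\binom rq$$
*for every $q$ and every smooth big open subset $U$ of a good model of $L$.*

*Proof.* We claim that $\deg\Omega^1_{L'}\ge0$ for every non-uniruled subfield $\kappa\subset L'\subset K$. Let $Z'$ be a good model of $L'$. A general complete intersection curve $C$ of class $H^{d-1}$ maps into the smooth locus of $Z'$, and the pull-back of $\omega_{Z'}$ to $C$ has degree $\deg\Omega^1_{L'}$. The images of these curves cover a dense open subset of $Z'$. If the degree were negative, each point of these images would lie on a rational curve, by the theorem of Miyaoka and Mori ([Ko, II.5.8]). This proves the claim. In particular $\deg T_L=0$.

Let $\mathcal F$ be a foliation and $L'$ its field of constants. Since $L^p\subset L'\subset L$, the field $L'$ is not uniruled. Take a smooth big open subset $U_1$ of a good model of $L$ on which $\mathcal F$ defines a subbundle. The quotient $\pi\colon U_1\to U_1/\mathcal F$ has smooth target, and
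$$\pi^*\omega_{U_1/\mathcal F}\simeq\omega_{U_1}\otimes(\det\mathcal F)^{1-p}$$
by [E2, Corollary 3.4]. Hence $0\le\deg\Omega^1_{L'}=-(p-1)\deg\mathcal F$, and so $\deg(T_L/\mathcal F)\ge0$.

Now apply (3.6). The last assertion follows from (3.3), since $H^0(U,\Omega^q_U)\subset H^0(\Omega^q_L)$. ∎

## 4. Closed de Rham–Witt forms

For a smooth $\kappa$-scheme $U$, set
$$C^q_n(U):=\ker\bigl(d\colon H^0(U,W_n\Omega^q_U)\to H^0(U,W_n\Omega^{q+1}_U)\bigr).$$

**Lemma 4.1.** *$\ell(C^q_n(U))\le n\dim_\kappa H^0(U,\Omega^q_U)$.*

*Proof.* The case $n=1$ is clear. Since $dF=pFd$, the operator $F$ maps $C^q_{n+1}(U)$ to $C^q_n(U)$. We use the following facts from [I, I (3.9), (3.21.1)]:

* the kernel of $F\colon W_{n+1}\Omega^q\to W_n\Omega^q$ is $V^n\Omega^q$;
* the kernel of $V^n\colon\Omega^q\to W_{n+1}\Omega^q$ is $B_n\Omega^q$;
* if $dV^n\omega=0$ in $W_{n+1}\Omega^{q+1}$, then $\omega\in Z_n\Omega^q$.

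They show that the kernel of $C^q_{n+1}(U)\to C^q_n(U)$ embeds semilinearly in $H^0(U,Z_n\Omega^q/B_n\Omega^q)$. The iterated Cartier operator identifies this group with $H^0(U,\Omega^q_U)$. The lemma follows by induction. ∎

Let $m^q$ denote the left side of (1.4.1) for $X$, and let $s$ be the rank of $H^q(X,W\mathcal O_X)$.

**Lemma 4.2.** *For $0\le q\le d$ and $n\ge1$, the module $C^q_n(X)$ has a submodule of length $nm^q$ that is generated by $s$ elements.*

*Proof.* Set $j:=d-q$, and let $P$ be the quotient of $H^d(X,W\Omega^j_X)$ by its torsion. By [I, II (2.13), (3.2), (3.5)]:

* $P$ is free of finite rank;
* the image of $d\colon H^d(X,W\Omega_X^{j-1})\to H^d(X,W\Omega_X^j)$ is torsion;
* $(P\otimes\mathbb Q,p^jF)$ is the part of $H^{2d-q}_{\rm crys}(X/W)\otimes\mathbb Q$ with slopes in $[j,j+1)$;
* $H^q(X,W\mathcal O_X)\otimes\mathbb Q$ is the part of $H^q_{\rm crys}(X/W)\otimes\mathbb Q$ with slopes in $[0,1)$.

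By the hard Lefschetz theorem ([KM]), the slopes of $F$ on $P$ are therefore $\lambda_1,\dots,\lambda_s$. Hence $\ell(P/V^nP)=nm^q$.

We have $W_n\Omega^j=W\Omega^j/(V^nW\Omega^j+dV^nW\Omega^{j-1})$ by [I, I (3.31)], and $H^d(X,-)$ is right exact. So there is a surjection
$$H^d(X,W_n\Omega_X^j)\big/dH^d(X,W_n\Omega_X^{j-1})\longrightarrow P/V^nP.\tag{4.2.1}$$

Ekedahl's duality ([E1]) says that the pairings
$$H^0(X,W_n\Omega_X^i)\times H^d(X,W_n\Omega_X^{d-i})\longrightarrow H^d(X,W_n\Omega_X^d)\simeq W_n$$
are perfect. The trace vanishes on the image of $d$. By the Leibniz rule, the dual of the source of (4.2.1) is $C^q_n(X)$. Thus $\operatorname{Hom}(P/V^nP,W_n)$ is the required submodule. ∎

The next lemma is an argument of Bloch–Srinivas type ([BS]). Let $\delta\in X(K)$ be the tautological point.

**Lemma 4.3.** *Let $z$ be a zero-cycle on $X_L$ such that $z_K=N[\delta]$ in $\mathrm{CH}_0(X_K)$ for some integer $N>0$. Then a good model of $L$ has a smooth big open subset $U$ such that*
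$$m^q\le\dim_\kappa H^0(U,\Omega^q_U)\qquad(0\le q\le d).$$

*Proof.* By Rülling's theorem ([KSY, Theorem B.2.1], based on [CR]), finite correspondences between smooth $\kappa$-schemes act on $H^0(-,W_n\Omega^q)$. The action is $W$-linear, is compatible with composition and with $d$, and extends the usual pull-back.

Let $Z$ be a good model. The closure in $Z\times X$ of a closed point of $X_L$ is proper over $Z$, and it is flat over the points of codimension at most $1$. So it is finite over a big open subset. Hence $z$ extends to a finite correspondence $\Gamma$ from a smooth big open subset $U\subset Z$ to $X$. We obtain maps
$$\Gamma^*\colon C^q_n(X)\longrightarrow C^q_n(U).$$

By [F, Proposition 1.6], there is a one-cycle $\Sigma$ on $\mathbb P^1_K\times X$, with components finite over $\mathbb P^1_K$, such that $\Sigma(0)-\Sigma(\infty)=z_K-N[\delta]$. Choose a small dense open subset $\iota\colon X_0\hookrightarrow X$ on which $f\colon X\dashrightarrow U$ is a flat morphism. After shrinking $X_0$, the cycle $\Sigma$ extends to a finite correspondence from $\mathbb P^1\times X_0$ to $X$ with
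$$\Sigma(0)-\Sigma(\infty)=\Gamma\circ f-N\iota.$$

By the projective bundle formula ([G]), every section of $W_n\Omega^q$ on $\mathbb P^1\times X_0$ comes from $X_0$. Therefore $f^*\Gamma^*=N\iota^*$. The restriction $\iota^*$ is injective, because $W_n\Omega^q_X$ is a successive extension of locally free sheaves ([I, I (3.9)]). So $N$ kills $\ker\Gamma^*$ for every $n$.

On the submodule given by (4.2), the kernel of $\Gamma^*$ thus has length at most $s\cdot\operatorname{ord}_p(N)$. By (4.1),
$$nm^q-s\cdot\operatorname{ord}_p(N)\le n\dim_\kappa H^0(U,\Omega^q_U).$$
Divide by $n$ and let $n\to\infty$. ∎

## 5. Upper bounds of heights in terms of the dimension

We first construct the field $L$. It is an analogue, for rational equivalence, of the base of the maximal rationally connected fibration.

**Proposition 5.1.** *There is a subfield $\kappa\subset L\subset K$ with the following properties:*

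(1) *$L$ is algebraically closed in $K$;*

(2) *there are a zero-cycle $z$ on $X_L$ and an integer $N>0$ with $z_K=N[\delta]$ in $\mathrm{CH}_0(X_K)$;*

(3) *$L$ is not uniruled.*

*Proof.* Let $\mathbf K\supset K$ be algebraically closed of infinite transcendence degree over $\kappa$, and regard $\delta$ as a point of $X(\mathbf K)$. Extension of the base field is injective on $\mathrm{CH}_0\otimes\mathbb Q$ ([B, Appendix to Lecture 1]). So we regard all these groups as subgroups of $\mathrm{CH}_0(X_{\mathbf K})_{\mathbb Q}$.

Let $A\subset\mathbf K$ be an algebraically closed extension of $\kappa$ of finite transcendence degree. Call $A$ *admissible* if $[\delta]\in\mathrm{CH}_0(X_A)_{\mathbb Q}$. For example, $\overline K$ is admissible. Let $Y_A\subset X_{\mathbf K}$ be the smallest closed subvariety that is defined over $A$ and contains $\delta$. It is irreducible, and
$$\dim Y_A=\operatorname{trdeg}_AAK\ge d-\operatorname{trdeg}_\kappa A,\tag{5.1.1}$$
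with equality if $A\subset\overline K$. Fix an admissible $A$ for which $Y:=Y_A$ has maximal dimension.

*Step 1: $Y_B\subset Y$ for every admissible $B$.* Let $\delta'\in Y_B(\mathbf K)$ be generic over $AB$. There is a $\tau\in\operatorname{Aut}(\mathbf K/B)$ with $\tau\delta=\delta'$. Since $B$ is admissible, $\tau$ fixes $[\delta]$. So $\tau^{-1}A$ is admissible.

The smallest closed subvariety defined over $A$ that contains $\delta'$ is $Y':=\tau(Y_{\tau^{-1}A})$. Hence $\dim Y'\le\dim Y$. By the choice of $\delta'$, the variety $Y'$ contains $Y_B$. In particular it contains $\delta$, and therefore it contains $Y$. Thus $Y=Y'\supset Y_B$.

*Step 2: definition of $L$.* The group $\operatorname{Aut}(\mathbf K/K)$ permutes the admissible fields, so it preserves $Y$ by Step 1. Let $L_1\subset A$ be the smallest field of definition of $Y$ containing $\kappa$. Every $\kappa$-automorphism that preserves $Y$ fixes $L_1$ pointwise. Hence $L_1$ lies in the perfect closure of $K$.

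Set $L:=K\cap\overline{L_1}$. Then (1) holds, $\overline L=\overline{L_1}\subset A$, and $Y_{\overline L}=Y$. By (5.1.1) and Step 1,
$$\operatorname{trdeg}_\kappa L\le\operatorname{trdeg}_\kappa B\quad\text{for every admissible }B.\tag{5.1.2}$$

*Step 3: proof of (2).* Let $y$ be a smooth $\overline L$-point of $Y$. Write $[\delta]=c$ with $c\in\mathrm{CH}_0(X_A)_{\mathbb Q}$. This equality holds over $AK$, which is the function field of $Y$ over $A$. Specializing it to $y$ ([F, §20.3]) gives $[y]=c=[\delta]$.

By (1), every element of $\operatorname{Aut}(\overline L/L)$ extends to an element of $\operatorname{Aut}(\mathbf K/K)$. So every conjugate of $y$ over $L$ also has class $[\delta]$. The closed point $z_0$ of $X_L$ under $y$ therefore satisfies $[z_0]=\deg(z_0)[\delta]$ with rational coefficients. A suitable multiple $z$ of $z_0$ satisfies (2).

*Step 4: proof of (3).* Suppose that $L_0(t)\subset\overline L$ is a finite extension of $L$. The map $\mathrm{CH}_0(X_{L_0})\to\mathrm{CH}_0(X_{L_0(t)})$ is surjective, by localization and homotopy invariance. So $\overline{L_0}$ is admissible by (2). This contradicts (5.1.2). ∎

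The next proposition is where the quasi-$F$-splitting enters.

**Proposition 5.2.** *Assume that $X$ is quasi-$F$-split. Let $L\supset\kappa$ be a non-uniruled subfield that is algebraically closed in $K$. Then $\deg\Omega^1_L\le0$.*

*Proof.* Set $h:=h_F(X)$. At the generic point, the splitting gives an additive map $\rho\colon W(K)\to K$ such that
$$\rho(1)=1,\qquad\rho(V^hW(K))=0,\qquad\rho([b^p]w)=b\rho(w),\qquad\rho(W(\mathcal O_{X,D}))\subset\mathcal O_{X,D}$$
for all $b\in K$, $w\in W(K)$ and $D$. We first show that $\rho(W(L))\subset L$.

Let $Z$ be a normal projective model of $L$. Let $X'$ be the normalization of the closure of the graph of $X\dashrightarrow Z$, and let $E$ be a prime divisor of $X'$ that is exceptional over $X$. Since $X$ is smooth, a general point of $E$ lies on a rational curve contracted in $X$, by Abhyankar's lemma ([D, Proposition 1.43]). This curve is not contracted in $Z$, because $X'\to X\times Z$ is finite. As $Z$ is not uniruled, $E$ does not dominate $Z$.

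Hence every local ring of codimension one of the generic fibre $X'_L$ is a ring $\mathcal O_{X,D}$ containing $L$. For $w\in W(L)$, the function $\rho(w)$ lies in all these rings. Since $X'_L$ is normal and proper, $\rho(w)$ is algebraic over $L$. So $\rho(w)\in L$.

We now argue as in [KTT+, Proposition 3.14]. Let $e\ge1$ be the largest integer with $\rho(V^{e-1}W(L))\ne0$. Define $\psi\colon L\to L$ by $\psi(u):=\rho(V^{e-1}[u])$. By the maximality of $e$, the map $\psi$ is additive and nonzero. Moreover
$$\psi(b^{p^e}u)=\rho([b^p]V^{e-1}[u])=b\psi(u),\qquad\psi(\mathcal O_{L,D})\subset\mathcal O_{L,D}.$$

On a smooth variety, duality gives $\mathcal Hom(F^e_*\mathcal O,\mathcal O)\simeq F^e_*\omega^{1-p^e}$. Applied to the smooth locus of a good model, this identifies $\psi$ with a nonzero element of $H^0((\det\Omega^1_L)^{1-p^e})$. Hence $\deg\Omega^1_L\le0$. ∎

**Corollary 5.3.** *(1.4) is true.*

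*Proof.* We may assume that $d\ge1$ and $q\le d$. Let $\kappa'/\kappa$ be an extension of perfect fields. Then
$$W_n\mathcal O_{X_{\kappa'}}=W_n\mathcal O_X\otimes_{W_n(\kappa)}W_n(\kappa'),$$
so $\rho$ extends to $X_{\kappa'}$ and the slopes do not change. To prove (1.4.1), we may thus assume that $\kappa$ is algebraically closed and uncountable.

Take $L$ as in (5.1), of transcendence degree $r\le d$. By (5.2), it satisfies the assumptions of (3.7). With $U$ as in (4.3), we obtain
$$\sum_{i=1}^s(1-\lambda_i)\le\dim_\kappa H^0(U,\Omega^q_U)\le\binom rq\le\binom dq.$$

By (1.2) (3), each term on the left is at least $1/h_F(X)$. This gives (1.4.2). If $\Phi^q_{X/\kappa}$ is pro-representable, it has finite height by (1.3). Its height is then $s$ and its dimension is $\sum(1-\lambda_i)$. ∎

In degree one the method gives the best bound. For $F$-split varieties, the assertion about the Albanese morphism in the proof below is due to Ejiri ([Ej]).

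**Proposition 5.4.** *Let $X$ be as in (1.4). The rank of $H^1(X,W\mathcal O_X)$ is at most $d$ if $h_F(X)=1$, and at most $d+1$ in general.*

*Proof.* The first assertion is a case of (1.4.2). For the second, we may assume that $d\ge1$ and that $\kappa$ is algebraically closed and uncountable.

Let $X\to Z\to A$ be the Stein factorization of the Albanese morphism, and set $L:=\kappa(Z)$. We may assume that $A\neq0$. The variety $Z$ contains no rational curve, so (5.2) and (3.7) apply to $L$. The pull-back $H^0(A,\Omega^1_A)\to H^0(X,\Omega^1_X)$ is injective ([Ig]), so $H^0(A,\Omega^1_A)$ injects into $H^0(\Omega^1_L)$. By (3.3),
$$\dim A\le\dim_\kappa H^0(\Omega^1_L)\le\dim Z\le\dim A.$$

By the case of equality in (3.3), the forms coming from $A$ generate every $\Omega^1_{\mathcal O_{L,D}/\kappa}$. Every prime divisor of $Z$ is dominated by some $D$. So the finite surjection $Z\to A$ is étale in codimension one, and hence étale by purity. By the Serre–Lang theorem $Z$ is an abelian variety, so $Z=A$. That is, the Albanese morphism is a fibre space.

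Pushing $\rho$ forward shows that $A$ is quasi-$F$-split. By [Y2, Theorem 3.2], its $p$-rank $f$ is at least $\dim A-1$. The rank of $H^1(X,W\mathcal O_X)$ is $2\dim A-f\le d+1$. ∎

## 6. Examples

In this section $\kappa=\overline{\mathbb F}_p$.

**Example 6.1.** (1) An ordinary abelian variety of dimension $d$ gives equality in (1.4.1) and (1.4.2) for all $q$. One of $p$-rank $d-1$ has Yobuko height $2$ ([Y2, Theorem 3.2]) and attains the bound $d+1$ of (5.4).

(2) For every $h\ge1$ there is a Calabi–Yau variety $Y$ of some dimension $e\ge2$ with Artin–Mazur height $h$ ([KTY, Theorem 4.18]; for $h\le2$ take a K3 surface). We have $h_F(Y)=h$ by [Y1]. Let $A$ be an ordinary abelian variety of dimension $g$, and set $X:=Y\times A$. Then $h_F(X)\le h$ by Yobuko's product theorem ([Y2, §4]).

By the crystalline Künneth formula, $H^q(X,W\mathcal O_X)\otimes\mathbb Q$ is the sum of a part of slope $0$ and dimension $\binom gq$, and a part of slope $1-1/h$ and dimension $h\binom g{q-e}$. So $h_F(X)=h$ by (1.2) (3), and that bound is attained.

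For $g\ge1$ and $q=e+g-1$, we have $\dim_\kappa H^q(X,\mathcal O_X)=g$, and the rank of $H^q(X,W\mathcal O_X)$ is $hg$. Hence (1.2) (2) is optimal for every $h$ and every value of $\dim_\kappa H^q(X,\mathcal O_X)$.

Finally set $d=e+g$ and $q=d-j$. The rank is at least $h\binom{d-e}j$. For fixed $h$ and $j$, its ratio to $h\binom dq$ tends to $1$ as $d\to\infty$.

**Example 6.2.** Some assumption on the singularities is needed in (1.4). Let $1\le d<N$, and let $X\subset\mathbb P^N$ be the union of all coordinate subspaces of dimension $d$. The toric splitting of $\mathbb P^N$ induces an $F$-splitting of $X$. The cohomology of $\mathcal O_X$ is that of the $d$-skeleton of an $N$-simplex. Thus it vanishes in degrees $0<q<d$ and has dimension $\binom N{d+1}$ in degree $d$.

It follows that $V$ is injective on $M=H^d(X,W\mathcal O_X)$ and that $M/VM=H^d(X,\mathcal O_X)$. By (1.2), $M$ is finitely generated and $F$ is surjective on it, hence bijective. So $M$ is free of rank $\binom N{d+1}$, which is unbounded for fixed $d$.

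**Problem 6.3.** Let $X$ be as in (1.4). Is it true that
$$\operatorname{rank}_WH^q(X,W\mathcal O_X)\le\binom dq+(h_F(X)-1)\binom{d-1}{q-1}\,?$$
By (1.4) and (5.4), this holds if $h_F(X)=1$, if $q=1$, or if $q=d$. Abelian varieties of $p$-rank $d-1$ give equality for all $q$. We have not proved it in general.

## References

[AM] M. Artin, B. Mazur, *Formal groups arising from algebraic varieties*, Ann. Sci. École Norm. Sup. 10 (1977).

[B] S. Bloch, *Lectures on algebraic cycles*, 2nd ed., Cambridge Univ. Press, 2010.

[BS] S. Bloch, V. Srinivas, *Remarks on correspondences and algebraic cycles*, Amer. J. Math. 105 (1983).

[CR] A. Chatzistamatiou, K. Rülling, *Hodge–Witt cohomology and Witt-rational singularities*, Doc. Math. 17 (2012).

[D] O. Debarre, *Higher-dimensional algebraic geometry*, Springer, 2001.

[Ej] S. Ejiri, *When is the Albanese morphism an algebraic fiber space in positive characteristic?*, Manuscripta Math. 160 (2019).

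[E1] T. Ekedahl, *On the multiplicative properties of the de Rham–Witt complex I*, Ark. Mat. 22 (1984).

[E2] T. Ekedahl, *Foliations and inseparable morphisms*, Proc. Sympos. Pure Math. 46, Part 2 (1987).

[F] W. Fulton, *Intersection theory*, 2nd ed., Springer, 1998.

[G] M. Gros, *Classes de Chern et classes de cycles en cohomologie de Hodge–Witt logarithmique*, Mém. Soc. Math. France 21 (1985).

[Ig] J. Igusa, *A fundamental inequality in the theory of Picard varieties*, Proc. Nat. Acad. Sci. USA 41 (1955).

[I] L. Illusie, *Complexe de de Rham–Witt et cohomologie cristalline*, Ann. Sci. École Norm. Sup. 12 (1979).

[JR] K. Joshi, C. S. Rajan, *Frobenius splitting and ordinarity*, Int. Math. Res. Not. (2003).

[JLR] E. Jovinelly, B. Lehmann, E. Riedl, *Globally $F$-regular varieties are rationally chain connected*, arXiv:2611.25068.

[KSY] B. Kahn, S. Saito, T. Yamazaki, *Reciprocity sheaves*, with two appendices by K. Rülling, Compos. Math. 152 (2016).

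[KM] N. Katz, W. Messing, *Some consequences of the Riemann hypothesis for varieties over finite fields*, Invent. Math. 23 (1974).

[KTT+] T. Kawakami, T. Takamatsu, H. Tanaka, J. Witaszek, F. Yobuko, S. Yoshikawa, *Quasi-$F$-splittings in birational geometry*, arXiv:2208.08016.

[KTY] T. Kawakami, T. Takamatsu, S. Yoshikawa, *Fedder type criteria for quasi-$F$-splitting II*, arXiv:2511.17270.

[Ke] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

[Ko] J. Kollár, *Rational curves on algebraic varieties*, Springer, 1996.

[L1] A. Langer, *Semistable sheaves in positive characteristic*, Ann. of Math. 159 (2004).

[L2] A. Langer, *Generic positivity and foliations in positive characteristic*, Adv. Math. 277 (2015).

[N] Y. Nakkajima, *Artin–Mazur heights and Yobuko heights of proper log smooth schemes of Cartier type, and Hodge–Witt decompositions and Chow groups of quasi-$F$-split threefolds*, arXiv:1902.00185.

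[RR] S. Ramanan, A. Ramanathan, *Some remarks on the instability flag*, Tôhoku Math. J. 36 (1984).

[S] J.-P. Serre, *Sur la topologie des variétés algébriques en caractéristique $p$*, Symposium Internacional de Topología Algebraica, Mexico, 1958.

[Y1] F. Yobuko, *Quasi-Frobenius splitting and lifting of Calabi–Yau varieties in characteristic $p$*, Math. Z. 292 (2019).

[Y2] F. Yobuko, *Quasi-$F$-split and Hodge–Witt*, arXiv:2312.00682.

[Z] H. Zou, *Quasi-$F$-split primitive symplectic varieties in positive characteristic*, arXiv:2609.35467.
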